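\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\End}{End}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}
\title{Proca theories with arbitrary couplings\\
\Large A criterion for Green-hyperbolicity and applications to multipole moments}
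\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A massive spin-$1$ field can be coupled to its background in many ways, not all of which allow causal propagation. We consider multiplets of Proca fields on globally hyperbolic spacetimes, possibly accompanied by scalars and other $p$-forms, with a general real Lagrangian quadratic in the fields and their exterior derivatives. We prove that the field equation is Green-hyperbolic, stably under small changes of the couplings, if and only if a certain matrix-valued quadratic form obeys two pointwise conditions. These conditions also imply decomposability. The theorem of Fewster and Klein on the charged Proca field is a special case. An example shows that no pointwise criterion exists if stability is omitted.

As applications, we classify the causal couplings of fields with the standard kinetic term, and show that a charged Proca field with an electric quadrupole coupling is Green-hyperbolic precisely when the external field strength is covariantly constant.
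\end{abstract}

\section{Introduction}

Within a few years of Proca's paper~\cite{Proca}, Duffin and Kemmer had recast his equation as a first order system~\cite{Duffin,Kemmer}, and Corben and Schwinger had given the particle an arbitrary magnetic moment~\cite{CorbenSchwinger}. Much later, Velo and Zwanziger~\cite{VZ} observed that lower order terms can change the characteristics of a constrained wave equation. A magnetic dipole coupling leaves them on the light cone, whereas an electric quadrupole coupling, or a coupling to a symmetric tensor, can make them acausal or complex. The location of the characteristics does not by itself settle whether the equation can be solved. For quantum field theory on curved spacetimes one needs advanced and retarded Green operators (\emph{Green-hyperbolicity}~\cite{Baer}), and a splitting of their singularities into positive and negative frequencies (\emph{decomposability}~\cite{Fewster}).

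Fewster and Klein~\cite{FK} established both properties for the charged Proca operator
\begin{equation}\label{eq:FK}
P_A=-\delta_A\dd_A+\ii q\kappa F^\bullet+m^2,\qquad (F^\bullet W)_\mu=F_\mu{}^\nu W_\nu,
\end{equation}
for all $m>0$, $\kappa\in\RR$ and potentials $A$, with $F=\dd A$, on any globally hyperbolic spacetime. They did the same for multiplets with a variable mass matrix and for a Proca field coupled to a scalar. In this paper we allow all couplings at once and look for a condition that is necessary as well as sufficient.

To see what changes, replace the mass term by a tensor:
\begin{equation}
\nabla_\mu(\nabla^\mu W^\nu-\nabla^\nu W^\mu)+V^{\nu\mu}W_\mu=0 .
\end{equation}
The divergence of this equation is $\nabla_\nu(V^{\nu\mu}W_\mu)=0$, so a longitudinal wave $W\approx\dd\phi$ propagates on the cone $V^{\mu\nu}k_\mu k_\nu=0$. In~\cite{FK} this is always the light cone, and auxiliary fields reduce the problem to a normally hyperbolic one. In general there are several cones, which may touch or cross in an arbitrary way, and derivative couplings mix the corresponding modes at leading order.

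Our method is to write the equation in Duffin--Kemmer form, so that all couplings are collected in one hermitian endomorphism $\Mc$. Restricting $\Mc$ to the kernel of the principal symbol gives a \emph{reduced symbol}, which describes the high frequency plane waves and their currents. The main result, Theorem~\ref{thm:main}, says that the operator is stably Green-hyperbolic if and only if
\begin{itemize}
\item no such wave has a wave covector with timelike imaginary part, and
\item every such wave with real wave covector carries a nonzero causal current.
\end{itemize}
In that case it is also decomposable, with respect to explicit cones. Here `stably' means that Green-hyperbolicity survives small changes of $\Mc$ once the light cones are slightly widened. Nothing is assumed about the size of the couplings or the multiplicities of the characteristics. One would like to omit the word `stably', but Proposition~\ref{prop:example} shows that no pointwise criterion is then possible.

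For the standard kinetic term the answer is explicit, and much of it holds without any reference to stability. If the mass is positive, the only derivative couplings compatible with Green-hyperbolicity are a change of connection and a Chern--Simons term (Theorem~\ref{thm:standard}). For a single field, a nondegenerate mass tensor is allowed exactly when it is a Lorentzian metric no faster than $g$. Adding an electric quadrupole term to~\eqref{eq:FK} destroys Green-hyperbolicity unless $\nabla F=0$, whatever the field strength (Theorem~\ref{thm:multipole}).

\paragraph{Further literature and remarks}
The Proca--scalar result of~\cite{FK} has been extended to several scalars in~\cite{FK2}. Velo~\cite{Velo} gave an existence theorem for an external tensor field in Minkowski spacetime. Steininger and Chru\'sciel~\cite{SC} studied Proca fields in dielectrics. When the mass and kinetic terms involve different metrics, they solved the Cauchy problem for a homogeneous inertial medium in flat spacetime and left general spacetimes open. Sect.~\ref{sec:media} supplies Green operators for the causal models of this kind.

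Several of our tools are classical. Proposition~\ref{prop:nec} is a variant, for a constrained system, of the Lax--Mizohata theorem~\cite{Lax,Mizohata,IP}. The condition on currents is Krein's notion of definite type, whose connection with stability under hermitian perturbations is well known for matrices and ordinary differential equations~\cite{GLR}. Symmetrizers and finite propagation speed for first order systems are discussed in~\cite{Taylor,Metivier}, and our passage from local to global solutions is modelled on that for wave operators~\cite{BGP}.

\paragraph{Structure}
Sect.~\ref{sec:eq} introduces the equations and the reduced symbol. The criterion is stated and proved in Sect.~\ref{sec:method}, with one estimate deferred to Appendix~\ref{app}. Sect.~\ref{sec:appl} contains the applications and the counterexample, and Sect.~\ref{sec:conc} concludes.

\paragraph{Notation}
Throughout, $(M,g)$ is globally hyperbolic, of dimension $n\ge3$ and signature ${+}{-}\cdots{-}$, and all coefficients are smooth. For a complex covector, $\zeta^2=g^{\mu\nu}\zeta_\mu\zeta_\nu$ and $\zeta\hook$ is contraction with $\zeta^\sharp$. The sets of nonzero future/past-directed null covectors are $\Nc^\pm$. A star is a conjugate transpose, a dagger is a formal adjoint, and $D=-\ii\partial$.

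\section{The coupled Proca equation}\label{sec:eq}

Let $L_0,\dots,L_{n-1}$ be complex vector bundles of finite, possibly zero, rank. Each carries a positive definite hermitian metric and a connection, which need not preserve the metric. On bundle-valued $p$-forms we use the fibre metric
\[
(W,W')=\frac{(-1)^p}{p!}\,W^*_{\mu_1\dots\mu_p}W'^{\mu_1\dots\mu_p}
\]
and its integral $\langle W,W'\rangle$. This metric is positive on purely spatial forms, and the adjoint of $\zeta\wedge$ is $-\bar\zeta\hook$. We write $\dd$ for the covariant exterior derivative; for unitary connections $\dd^\dagger=-\delta$.

Consider a real Lagrangian quadratic in $W\in\Gamma^\infty(\bigoplus_p\Lambda^pM\otimes L_p)$ and $\dd W$, with nondegenerate kinetic term. After completing the square, its field operator is
\begin{equation}\label{eq:P}
P=(\dd+Q)^\dagger Y(\dd+Q)+V_0,
\end{equation}
where $Q,Y,V_0$ are bundle maps, $Y$ and $V_0$ are hermitian, and $Y$ is invertible. Proca multiplets correspond to $L_1$ and scalars to $L_0$. On sections $\psi=(W,H)$ of $B=\bigoplus_p(\Lambda^pM\oplus\Lambda^{p+1}M)\otimes L_p$, set
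\begin{equation}\label{eq:PP}
\PP=\begin{pmatrix}0&\dd^\dagger\\ \dd&0\end{pmatrix}+\Mc .
\end{equation}
For $\Mc=\left(\begin{smallmatrix}V_0&Q^\dagger\\ Q&-Y^{-1}\end{smallmatrix}\right)$ one has
\begin{equation}\label{eq:factor}
\PP=\begin{pmatrix}1&-(\dd+Q)^\dagger Y\\0&1\end{pmatrix}
\begin{pmatrix}P&0\\0&-Y^{-1}\end{pmatrix}
\begin{pmatrix}1&0\\-Y(\dd+Q)&1\end{pmatrix}.
\end{equation}
The outer factors have differential inverses. Hence $P$ has Green operators if and only if $\PP$ does, and they are the upper left blocks of those of $\PP$. From now on $\Mc$ may be \emph{any} hermitian endomorphism of $B$.

The principal symbol of $\PP$ is $\beta(\zeta)(W,H)=\ii(\zeta\hook H,\zeta\wedge W)$. For complex $\zeta\neq0$ let $N_\zeta=\ker\beta(\zeta)$, so that $\ran\beta(\zeta)=N_{\bar\zeta}^\perp$. To parametrize $N_\zeta$, let $Z=\bigoplus_p(\Lambda^{p-1}M\oplus\Lambda^{p+2}M)\otimes L_p$ and, for a real vector $X\neq0$, define $\alpha(\zeta):Z\to B$ and $\iota_X:B\to Z$ by
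\[
\alpha(\zeta)(\phi,\Theta)=(\zeta\wedge\phi,\zeta\hook\Theta),\qquad
\iota_X(W,H)=(X\hook W,X^\flat\wedge H).
\]
Writing $Z_X=\ran\iota_X$, elementary exterior algebra gives
\begin{equation}\label{eq:koszul}
\beta(\zeta)\alpha(\zeta)=0,\qquad \iota_X\alpha(\zeta)=\zeta(X)\ \text{ on }Z_X,\qquad
\alpha(\zeta)\iota_X=\zeta(X)\ \text{ on }N_\zeta .
\end{equation}
Thus $\alpha(\zeta):Z_X\to N_\zeta$ is an isomorphism if $\zeta(X)\ne0$, and $\dim N_\zeta$ is independent of $\zeta$. Polarizing the first identity gives $\beta(\theta)\alpha(\zeta)=-\beta(\zeta)\alpha(\theta)$.

The \emph{reduced symbol} $\mu(\zeta)$ is the matrix, in a basis of $Z_X$, of the form
\begin{equation}\label{eq:mu}
(v',v)\longmapsto-\big(\alpha(\bar\zeta)v',\Mc\,\alpha(\zeta)v\big).
\end{equation}
It is a homogeneous quadratic polynomial in $\zeta$, and is hermitian for real $\zeta$. A \emph{polarization} at $\zeta$ is a nonzero $\psi\in N_\zeta$ such that $\Mc\psi+\beta(\zeta)\psi'=0$ for some $\psi'$. If one exists, $\zeta$ is called \emph{characteristic}. When $\zeta(X)\neq0$, the polarizations are the vectors $\alpha(\zeta)v$ with $0\ne v\in\ker\mu(\zeta)$. The \emph{current} of a polarization $\psi=\alpha(k)v$ at a real covector $k$ is the tangent vector $j_\psi$ defined by
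\begin{equation}\label{eq:current}
j_\psi(\theta)=v^*\partial_\theta\mu(k)v=-2\Re(\alpha(\theta)v,\Mc\psi)=-2\Re(\beta(\theta)\psi,\psi'),
\end{equation}
where $\partial_\theta$ is the derivative in the direction of the covector $\theta$. The last expression shows that $j_\psi$ is independent of $X$. The first shows that it may be computed from any congruent matrix $T(\bar\zeta)^*\mu(\zeta)T(\zeta)$, with $T$ holomorphic and invertible.

Finally, $\PP$ has a simple local form. Take coordinates and unitary frames for the $L_p$. Describe $W$ and $\phi$ by their covariant components, and $H$ and $\Theta$ by their contravariant components multiplied by $|\det g|^{1/2}$. Then $\alpha(\zeta)$ and $\beta(\zeta)$ become matrices independent of position, and
\begin{equation}\label{eq:local}
\langle\psi',\PP\psi\rangle=\int\psi'^*\big(\beta(D)+\Ms(x)\big)\psi\,\dd^nx
\end{equation}
with $\Ms$ hermitian. In a chart we identify $\PP$ with $\beta(D)+\Ms$, which amounts to multiplying the equation by an invertible matrix. The connection one-form $b$ contributes $(H',b\wedge W)+(b\wedge W',H)$ to $\Ms$. This vanishes on $N_{\bar\zeta}\times N_\zeta$, so $\mu(x,\zeta)=-\alpha(\bar\zeta)^*\Ms(x)\alpha(\zeta)$ on $Z_X$.

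\section{Reduced symbol method}\label{sec:method}

\subsection{Green-hyperbolic operators}

A formally hermitian differential operator $P$ is \emph{Green-hyperbolic} if there are linear maps $E^\pm:\Gamma_0^\infty\to\Gamma^\infty$ with
\[
PE^\pm f=f=E^\pm Pf,\qquad \supp E^\pm f\subset J^\pm(\supp f).
\]
These maps are automatically continuous, and extend to inverses of $P$ on smooth or distributional sections with past/future-compact support~\cite{Baer}. Let $\Vc^\pm$ be disjoint, closed, conic sets of nonzero covectors with $\Vc^-=-\Vc^+$. Following~\cite{Fewster}, $P$ is \emph{$\Vc^\pm$-decomposable} if the kernel of $E=E^--E^+$ obeys
\begin{equation}\label{eq:decomp}
\WF(E)\subset(\Vc^+\times\Vc^-)\cup(\Vc^-\times\Vc^+).
\end{equation}

Even the free Proca field propagates on the light cone, so a notion of stability must allow the cone to widen. Call a Lorentzian metric $g'$ \emph{wider} than $g$ if all $g$-causal vectors are $g'$-timelike. Then all nonzero $g'$-causal covectors are $g$-timelike. Wider globally hyperbolic metrics exist~\cite{BM}, and if $g'$ is one, so is $(1-s)g+sg'$ for $0<s\le1$. Any given $g$-timelike covector is therefore timelike for some such metric.

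\begin{defn}
$\PP$ is \emph{stably Green-hyperbolic} if, for every wider globally hyperbolic $g'$ and every compact $K\subset M$, there is $\epsilon>0$ such that $\PP+U$ is Green-hyperbolic on $(M,g')$ for all hermitian endomorphisms $U$ supported in $K$ with $\sup|U|<\epsilon$. We say the same of $P$ in~\eqref{eq:P} if it holds for the associated $\PP$.
\end{defn}

Here $|U|$ is any auxiliary norm, and $g'$ only specifies the sets $J^\pm$.

\subsection{Warm-up: the standard kinetic term}\label{sec:warm}

If $\Mc=\operatorname{diag}(V,-1)$, then $\mu=\mu_W\oplus\mu_H$. A polarization of $\mu_H$ satisfies $\zeta\hook H=0$ and $\zeta\wedge H=0$, so $\zeta^2=0$. The imaginary part of such a $\zeta$ is not timelike, since otherwise its real and imaginary parts would be orthogonal timelike covectors. For real null $k$ and timelike $\theta$ we have $H=k\hook\Theta$ with $\Theta=\theta\wedge H/g^{-1}(\theta,k)$. Hence $\theta\wedge H\neq0$, and
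\begin{equation}\label{eq:maxwell}
j_H(\theta)=-\frac{2(\theta\wedge H,\theta\wedge H)}{g^{-1}(\theta,k)}
\end{equation}
is nonzero and has the sign of $g^{-1}(\theta,k)$.

Scalars do not contribute to $\mu_W$, because their $W$-component vanishes on $N_\zeta$. The $1$-forms contribute
\begin{equation}\label{eq:G}
G(\zeta)=V^{\mu\nu}\zeta_\mu\zeta_\nu\in\End(L_1),\qquad\text{where }(VW)^\mu=V^{\mu\nu}W_\nu .
\end{equation}
The part of $V^{\mu\nu}$ antisymmetric in $\mu\nu$, which contains the magnetic moment, drops out. In all three examples of~\cite{FK}, $G(\zeta)=\zeta^2\rho$ with $\rho>0$. The real characteristics are then null, and the currents are future/past-directed on $\Nc^\pm$.

\subsection{The criterion}

We abstract the two properties just found.

\begin{defn}
$\Mc$ is \emph{admissible} if at every point of $M$:
\begin{enumerate}[C1]
\item no characteristic covector has timelike imaginary part;
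\item $j_\psi(\theta)\ne0$ for every polarization $\psi$ at a real covector and every timelike $\theta$.
\end{enumerate}
\end{defn}

By homogeneity, C1 also excludes real timelike characteristics. By C2 and connectedness, the currents at a given real characteristic $k$ are either all future-directed or all past-directed causal vectors; we put $k\in\Vc^+$ or $k\in\Vc^-$ accordingly. These sets are disjoint and conic. They are closed, because a limit of normalized polarizations is a polarization and the currents converge. As $\mu$ is even, $\Vc^-=-\Vc^+$.

\begin{thm}\label{thm:main}
Let $\Mc$ be any hermitian endomorphism of $B$. The operator $\PP$ in~\eqref{eq:PP} is stably Green-hyperbolic if and only if $\Mc$ is admissible. In that case $\PP$ is Green-hyperbolic on $(M,g)$ itself and is $\Vc^\pm$-decomposable.
\end{thm}

By~\eqref{eq:factor} the conclusions pass to $P$. In view of Sect.~\ref{sec:warm}, they include the Green-hyperbolicity and $\Nc^\pm$-decomposability of~\eqref{eq:FK} and of the other coupled systems in~\cite{FK}.

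The proof occupies the rest of this section. Sects.~\ref{sec:nec} and~\ref{sec:suff} use only the local form~\eqref{eq:local} and the causal structure. Their results therefore hold equally when `timelike' and $J^\pm$ refer to another globally hyperbolic metric $g'$.

\subsection{A necessary condition}\label{sec:nec}

\begin{prop}\label{prop:nec}
If $\PP$ is Green-hyperbolic, then at each point either C1 holds or every nonzero covector is characteristic.
\end{prop}

\begin{proof}
Work in a chart centred at the point. Suppose that $\zeta_0$ is characteristic with timelike imaginary part, which we may take to be past-directed, and that some covector is not characteristic. Fix $X$ with $\zeta_0(X)\ne0$, and regard $\alpha$ as defined on $Z_X$. Non-characteristic covectors form an open set, so $\det\mu(0,\cdot)\not\equiv0$. We may thus choose a disc $\zeta=\zeta_0+z\eta$, $|z|\le r$, on which $\zeta(X)\neq0$, $\Im\zeta$ is timelike, and $\det\mu(0,\zeta)$ vanishes only at $z=0$.

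For a small closed ball $K$ about $0$, the matrix $\mu(x,\zeta)$ is invertible for $x\in K$ and $|z|=r$. By strong causality we may also assume that, for some $c_0>0$,
\begin{equation}\label{eq:decay}
\Im\zeta\cdot x\ge c_0|x|\qquad\text{for }x\in K_-:=K\cap J^-(0),\quad|z|=r .
\end{equation}
Let $l\geq1$ be the order of the pole of $\mu(0,\zeta)^{-1}$ at $z=0$. Choose a vector $e$ with $\oint_{|z|=r}z^{l-1}\mu(0,\zeta)^{-1}e\,\dd z\ne0$, and put $w(z)=z^{l-1}\zeta(X)^{-2}\iota_X^*e$.

For $x\in K$ and $|z|=r$ we solve
\[
\beta(\zeta)b_0=0,\qquad\beta(\zeta)b_1+\PP b_0=w,\qquad\beta(\zeta)b_{j+1}+\PP b_j=0\quad(j\ge1).
\]
An equation $\beta(\zeta)b=h$ is solvable exactly when $\alpha(\bar\zeta)^*h=0$, and determines $b$ up to a term $\alpha(\zeta)v(x)$. Since $\beta(D)\alpha(\zeta)=-\beta(\zeta)\alpha(D)$, we have $\alpha(\bar\zeta)^*\PP\alpha(\zeta)v=-\mu(x,\zeta)v$. The free term in each $b_j$ can therefore be chosen uniquely so that the next equation is solvable, and the $b_j$ are smooth in $(x,z)$. By~\eqref{eq:koszul}, $\iota_Xb_0=-z^{l-1}\mu^{-1}e$. Set
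\[
\psi_\lambda=\oint e^{\ii\lambda\zeta\cdot x}\sum_{j=0}^N\lambda^{-j}b_j\,\dd z .
\]
Then $\psi_\lambda(0)$ has a nonzero limit as $\lambda\to\infty$. As $w$ is holomorphic in the disc, Cauchy's theorem gives
\[
\PP\psi_\lambda=\lambda^{-N}\oint e^{\ii\lambda\zeta\cdot x}\,\PP b_N\,\dd z .
\]

Let $\chi$ be supported in the interior of $K$ and equal to $1$ near $0$. Let $\chi_\lambda$ equal $1$ near $K_-$ and be supported within distance $1/\lambda$ of it, with derivatives of order $j$ being $O(\lambda^j)$. The support property and continuity of $E^+$ give an integer $m$, independent of $N$ and $\lambda$, such that
\[
|\psi_\lambda(0)|=\big|(E^+\chi_\lambda\PP\chi\psi_\lambda)(0)\big|\le C\|\chi_\lambda\PP\chi\psi_\lambda\|_{C^m}.
\]
By~\eqref{eq:decay}, $|e^{\ii\lambda\zeta\cdot x}|\le Ce^{-c_0\lambda|x|}$ on $\supp\chi_\lambda$. Terms containing derivatives of $\chi$ are thus exponentially small, and the right-hand side is $O(\lambda^{m-N})$. Taking $N>m$ gives a contradiction.
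\end{proof}

\subsection{Construction of the Green operators}\label{sec:suff}

Suppose $\Mc$ is admissible. Take coordinates $x=(t,y)$ centred at a point where $\dd t$ is timelike. Replace $\Ms(x)$ by $\Ms(\chi(x)x)$, where $\chi$ is a cutoff of small support equal to $1$ near $0$. The resulting \emph{model operator} on $\RR^n$ agrees with $\PP$ near $0$ and has constant coefficients outside a compact set. At each of its points, $\dd t$ is not characteristic, and any characteristic $\tau\,\dd t+\xi\cdot\dd y$ with $\xi$ real has $\tau$ real and $j_\psi(\dd t)\ne0$.

Split $\psi=(\psi_0,\psi_1)$, where $\psi_0$ consists of the components of $W$ with a time index and those of $H$ without one. A term $\overline{H}{}^{\nu I}\zeta_\nu W_I$ couples $\psi_1$ to itself if $\nu$ is the time index, and couples $\psi_0$ to $\psi_1$ otherwise. Hence
\[
\beta(\tau,\xi)=\begin{pmatrix}0&c(\xi)\\c(\xi)^*&\tau\omega\end{pmatrix},
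\]
with $\omega$ hermitian and invertible. Let $\xi\neq0$. The kernel of $\beta(\tau,\xi)$ has the same dimension as $N_{\dd t}=\{\psi_1=0\}$. For $\tau\ne0$ this forces $c\,\omega^{-1}c^*=0$, and for $\tau=0$ it shows that the rank of $c$ is half the number of components of $\psi_1$. Therefore $\ker c=\ran\omega^{-1}c^*$. Let $\Pi(\xi)$ and $\Pi'(\xi)$ be the orthogonal projections onto $\ran c^*$ and $\ker c$. Then $\omega$ maps $\ran\Pi'$ bijectively onto $\ran\Pi$, so $\Pi'\omega\Pi'=0$ and
\[
\omega_\xi=\Pi\omega\Pi'+\Pi'\omega\Pi
\]
is hermitian and invertible.

The block $\Ms_{00}$ is invertible because $\dd t$ is not characteristic, so $\psi_0$ can be eliminated. The remaining components need different weights. Put $\Lambda(\xi)=1+\varrho(\xi)\Pi(\xi)$, where $\varrho\ge0$ is smooth, vanishes near $0$, and equals $|\xi|-1$ for large $\xi$. With $c$ and $\Lambda$ acting as Fourier multipliers in $y$, and $u=\Lambda\psi_1$, the model equation $\PP\psi=f$ is equivalent to
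\begin{equation}\label{eq:evol}
D_tu=A(t)u+T'f,\qquad\psi=Tu+(\Ms_{00}^{-1}f_0,0),
\end{equation}
where
\begin{align}
A&=\Lambda\omega^{-1}\big[(c^*+\Ms_{10})\Ms_{00}^{-1}(c+\Ms_{01})-\Ms_{11}\big]\Lambda^{-1},\label{eq:A}\\
Tu&=\big(-\Ms_{00}^{-1}(c+\Ms_{01})\Lambda^{-1}u,\ \Lambda^{-1}u\big),\qquad
T'f=\Lambda\omega^{-1}\big(f_1-(c^*+\Ms_{10})\Ms_{00}^{-1}f_0\big).\nonumber
\end{align}
Now $\Lambda$ and $\Lambda\omega^{-1}c^*=\omega^{-1}c^*$ have order $1$, while $\Lambda^{-1}$ and $c\Lambda^{-1}$ have order $0$. Hence $A$ is a classical pseudodifferential operator of order $1$. Let $a(x,\xi)$ be its principal symbol.

\begin{lemma}\label{lem:sym}
There is a smooth positive definite matrix $r(x,\xi)$, homogeneous of degree $0$ in $\xi$ and independent of $x$ outside a compact set, such that $ra$ is hermitian.
\end{lemma}

\begin{proof}
Let $|\xi|=1$. As $\lambda\to\infty$ we have $\lambda\Lambda(\lambda\xi)^{-1}\omega\Lambda(\lambda\xi)^{-1}\to\omega_\xi$, so~\eqref{eq:A} gives
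\begin{equation}\label{eq:herm}
\omega_\xi a=(c^*+\Pi'\Ms_{10})\Ms_{00}^{-1}(c+\Ms_{01}\Pi')-\Pi'\Ms_{11}\Pi',
\end{equation}
which is hermitian. Suppose $au=\tau u$ with $u\ne0$, and define
\[
\psi_1=\Pi'u,\qquad\psi_0=-\Ms_{00}^{-1}(c\,\Pi u+\Ms_{01}\psi_1).
\]
Then $\psi\neq0$, since $c$ is injective on $\ran\Pi$. Apply $\Pi$ and $\Pi'$ to $\omega_\xi au=\tau\omega_\xi u$. The first gives $c^*\psi_0+\tau\omega\psi_1=0$, so $\beta(\tau,\xi)\psi=0$. The second gives $\Ms_{10}\psi_0+\Ms_{11}\psi_1+\tau\omega\Pi u=-c^*\psi_0'$ for some $\psi_0'$. Together with the definition of $\psi_0$, this says that $\Ms\psi+\beta(\tau,\xi)\psi'=0$ with $\psi'=(\psi_0',\Pi u)$. So $\psi$ is a polarization. It follows that $\tau$ is real and, by~\eqref{eq:current}, that
\[
u^*\omega_\xi u=-j_\psi(\dd t)\ne0 .
\]

Thus $\omega_\xi$ is definite on each eigenspace of $a$. There are no Jordan blocks, for if $u=(a-\tau)u'$ were an eigenvector with eigenvalue $\tau$, then $u^*\omega_\xi u=0$ by~\eqref{eq:herm}. Distinct eigenspaces are $\omega_\xi$-orthogonal for the same reason. Let $\pi_\pm$ be the sum of the eigenprojections on whose ranges $\pm\omega_\xi>0$. Taking limits of unit eigenvectors shows that a limit of eigenvalues of one type has the same type. The two groups therefore stay apart, and $\pi_\pm$ are smooth, being given locally by contour integrals of the resolvent. Take $r=\omega_\xi(\pi_+-\pi_-)$.
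\end{proof}

A first order system $D_tu=A(t)u+F$ with such a symmetrizer has a well-posed Cauchy problem in every $H^s(\RR^{n-1})$, in both time directions~\cite[Ch.~IV, \S3]{Taylor}. Its evolution operators $S(t,t')$ are locally uniformly bounded on each $H^s$. For $f\in C_0^\infty(\RR^n)$, Duhamel's formula and~\eqref{eq:evol} give a smooth solution of the model equation that vanishes at all times before $\supp f$. Moreover, a smooth homogeneous solution on $\{t<t_1\}$ with bounded support is zero.

\begin{lemma}\label{lem:unique}
Suppose that $\psi$ is smooth and $\PP\psi=0$ near $z\in M$. If a smooth function $\sigma$ has timelike differential at $z$, and $\sigma\ge\sigma(z)$ on $\supp\psi$ near $z$, then $z\notin\supp\psi$.
\end{lemma}

\begin{proof}
Complete $\sigma$ to coordinates $(\sigma,y)$ with $y(z)=0$, and put $t=\sigma-\sigma(z)+|y|^2$. Near $z$, $\supp\psi\subset\{t\ge|y|^2\}$. For small $t_1>0$, extension by zero therefore gives a solution of the model equation on $\{t<t_1\}$ with bounded support.
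\end{proof}

\begin{prop}\label{prop:suff}
If $\Mc$ is admissible, then $\PP$ is Green-hyperbolic.
\end{prop}

\begin{proof}
Let $t$ be a Cauchy temporal function~\cite{BS}, and let $x_0\in M$, $t_0=t(x_0)$. Use $t-t_0$ as the time coordinate of a model, which agrees with $\PP$ on a convex normal neighbourhood $\Omega$ of $x_0$. Choose open neighbourhoods $O\subset O'\subset\Omega$ of $x_0$ and $\epsilon>0$ so that $|t-t_0|<\epsilon$ on $O$ and
\[
J^-(O')\cap\{t\ge t_0-\epsilon\}\subset\Omega,\qquad J^+(O)\cap\{t\le t_0+3\epsilon\}\subset O'.
\]
For $f$ supported in $O$, let $\psi$ be the retarded model solution, restricted to $\Omega$.

We claim that $\supp\psi\cap O'\subset J^+(\supp f)$. Otherwise there is $x\in O'$ such that $I^-(x)$ meets $\supp\psi$ and $J^-(x)$ does not meet $\supp f$. The squared Lorentzian geodesic distance from $x$ in $\Omega$ has a positive maximum on the compact set $\supp\psi\cap J^-(x)$. This is attained in $I^-(x)$, where its differential is timelike, contradicting Lemma~\ref{lem:unique}.

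Multiply $\psi|_{O'}$ by a function of $t$ that is $1$ for $t\le t_0+2\epsilon$ and $0$ for $t\ge t_0+3\epsilon$, and extend by zero. We obtain $\psi'\in\Gamma_0^\infty(B)$, supported in $J^+(\supp f)$, such that $f-\PP\psi'$ is supported at least a time $\epsilon$ later than every point of $O$.

Now take any $f\in\Gamma_0^\infty(B)$ and $t_1\in\RR$. Cover the compact set $J^+(\supp f)\cap\{t\le t_1\}$ by finitely many sets $O$, and let $\epsilon$ be the least of their constants. Using a partition of unity, the local construction replaces a source in $J^+(\supp f)$ by one that starts at least $\epsilon$ later, or after $t_1$. After finitely many steps, $f=\PP\psi^{(1)}+f^{(1)}$, where $\psi^{(1)}$ and $f^{(1)}$ are compactly supported in $J^+(\supp f)$, and $t\geq t_1$ on $\supp f^{(1)}$. Repeat with $f^{(1)}$ and $t_1+1$, and so on. The sum $\sum_j\psi^{(j)}$ is locally finite and solves $\PP\psi=f$, with support in $J^+(\supp f)$. Advanced solutions are obtained in the same way.

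If $\PP\psi=0$ and $\psi$ has past-compact support, then pairing with an advanced solution of $\PP\psi'=f$ gives $\langle f,\psi\rangle=\langle\psi',\PP\psi\rangle=0$ for every test section $f$. Retarded solutions are thus unique, and likewise advanced ones. Hence they depend linearly on $f$ and satisfy $E^\pm\PP f=f$.
\end{proof}

\subsection{Stability}

We can now prove the equivalence in Theorem~\ref{thm:main}. For real $k$ and $\theta$, the identity
\begin{equation}\label{eq:taylor}
\mu(k+\ii\gamma\theta)=\mu(k)+\ii\gamma\,\partial_\theta\mu(k)-\gamma^2\mu(\theta)
\end{equation}
is used in both directions.

\begin{proof}[Admissibility implies stability]
Fix $g'$ and $K$. By Proposition~\ref{prop:suff} it suffices to show that $\Mc+U$ is admissible for $g'$ when $U$ is small. Outside $K$ this is clear. If it fails on $K$, there are perturbations $U_i\to0$, with reduced symbols $\mu_i$, and unit covectors $\zeta_i=k_i+\ii\gamma_i\theta_i$ at points of $K$ that violate C1 or C2. Here $\theta_i$ is $g'$-timelike, $|\theta_i|=1$ and $\gamma_i\ge0$. Pass to a subsequence along which these data converge, and choose $X$ with $\lim\zeta_i(X)\ne0$. There are unit vectors $v_i\in\ker\mu_i(\zeta_i)$ such that either $\gamma_i>0$, or $\gamma_i=0$ and
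\begin{equation}\label{eq:neutral}
v_i^*\partial_{\theta_i}\mu_i(k_i)v_i=0 .
\end{equation}
If $\gamma_i>0$, then~\eqref{eq:neutral} also holds, by~\eqref{eq:taylor} and $\Im v_i^*\mu_i(\zeta_i)v_i=0$. The limit of $\theta_i$ is $g$-timelike and the limit of $\zeta_i$ is characteristic for $\Mc$, so $\gamma_i\to0$ by C1. A limit of~\eqref{eq:neutral} now contradicts C2.
\end{proof}

\begin{proof}[Stability implies admissibility]
Fix a point and a $g$-timelike covector $\theta$ there, and choose $g'$ for which $\theta$ is timelike. Extending by a bump function, we may apply Proposition~\ref{prop:nec} for $g'$ to $\Mc+U$, for any small hermitian $U$ at this point.

Suppose there is a polarization $\psi$ at $\theta$. Choose $U$ so that the form $(\cdot,U\cdot)$ is positive semidefinite with null space $\CC\psi$. Then $\ii\theta$ is characteristic for $\Mc+\epsilon U$ for all $\epsilon$. Since $\bigcap_kN_k=0$, there is a real $k$ with $\psi\notin N_k$. The form $(\cdot,U\cdot)$ is definite on $N_k$, so $k$ is characteristic for $\Mc+\epsilon U$ for only finitely many $\epsilon$. This contradicts Proposition~\ref{prop:nec}. Hence $\theta$ is not characteristic. The same proposition with $U=0$, applied for every $g'$, gives C1.

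Suppose next that $j_\psi(\theta)=0$ for a polarization $\psi$ at a real $k$. As $k$ is not parallel to $\theta$, there is $X$ with $k(X)=1$ and $\theta(X)=0$. Write $\psi=\alpha(k)v$ with $v\in Z_X$, normalized so that $v^*v=1$. By~\eqref{eq:taylor}, $h=\mu(k+\ii\gamma\theta)v$ is $O(\gamma)$, and $v^*h=-\gamma^2v^*\mu(\theta)v$ is real. The matrix
\[
u=hv^*+vh^*-(v^*h)vv^*
\]
is therefore hermitian and $O(\gamma)$, with $uv=h$. Define $U$ by $(\psi',U\psi'')=(\iota_X\psi')^*u\,\iota_X\psi''$. By~\eqref{eq:koszul}, the reduced symbol of $\Mc+U$ is $\mu(\zeta)-\zeta(X)^2u$, which annihilates $v$ at $\zeta=k+\ii\gamma\theta$. But $\theta$ remains non-characteristic for small $\gamma>0$, again contradicting Proposition~\ref{prop:nec}. This proves C2.
\end{proof}

\subsection{Decomposability}\label{sec:decomp}

Let $\Mc$ be admissible and write $\Vc=\Vc^+\cup\Vc^-$. We prove~\eqref{eq:decomp} in three steps, which completes the proof of Theorem~\ref{thm:main}.

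\emph{Step 1: ellipticity off $\Vc$.} In a chart, $\alpha(D)^*\beta(D)=0$, where $\alpha$ is defined on all of $Z$. Hence $\psi\mapsto(\PP\psi,\alpha(D)^*\PP\psi)$ is a first order operator. Its principal symbol $\psi\mapsto(\beta(k)\psi,\alpha(k)^*\Ms\psi)$ is injective for nonzero $k\notin\Vc$. Elliptic regularity gives
\begin{equation}\label{eq:ell}
\WF(\psi)\subset\WF(\PP\psi)\cup\Vc .
\end{equation}
The same argument applies in each variable of the kernel $E=-E^\dagger$. So both components of any element of $\WF(E)$ lie in $\Vc$ or vanish.

\emph{Step 2: neither component vanishes.} Call a pair of points \emph{regular} if this is true of all elements of $\WF(E)$ over it. Regularity is an open, symmetric condition. It holds for causally disjoint pairs, and Appendix~\ref{app} shows that it holds near the diagonal. Given a compact causal diamond, there is therefore $\epsilon>0$ such that all pairs in it with time difference at most $\epsilon$ are regular.

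Take a causally related pair in the diamond with time difference in $(\epsilon,3\epsilon/2]$. Let $\chi(t)$ rise from $0$ to $1$ in the middle third of the intervening time interval. Since $E^+[\PP,\chi]Ef=\chi Ef$ and $E^-[\PP,\chi]Ef=(\chi-1)Ef$, we have
\[
E=-E[\PP,\chi]E .
\]
Near the given pair, the intermediate variable in this composition is confined to a small neighbourhood of a compact set whose points form regular pairs with both ends. The composition theorem for wavefront sets~\cite[Thm.~8.2.14]{H1} shows that the pair is regular. Iterating, all pairs are regular.

\emph{Step 3: the two cones do not mix.} Let $f$ be a compactly supported distribution with $\WF(f)\cap\Vc^+=\emptyset$, and put $\psi=E^+f$. Choose a properly supported pseudodifferential operator $\Xi$ that is microlocally the identity near $\Vc^+$ and smoothing near $\Vc^-\cup\WF(f)$, with kernel supported in $|t-t'|\le1$. By~\eqref{eq:ell},
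\[
\PP\Xi\psi=\Xi f+[\PP,\Xi]\psi
\]
is smooth. As $\Xi\psi$ has past-compact support, it is smooth too. Thus $\WF(E^+f)\cap\Vc^+=\emptyset$. The same holds for $E^-f$, and~\eqref{eq:ell} gives $\WF(Ef)\subset\Vc^-$.

Now let $\Xi_1$ and $\Xi_2$ be compactly supported pseudodifferential operators whose microsupports avoid $\Vc^-$ and $\Vc^+$ respectively. Then $\Xi_1E\Xi_2$ maps distributions to smooth sections, so it has a smooth kernel. We may take $\Xi_1$ elliptic at any given $k\in\Vc^+$ and $\Xi_2$ elliptic at any given $k'\in\Vc^-$, whence $(k,-k')\notin\WF(E)$. This excludes $\Vc^+\times\Vc^+$, and $\Vc^-\times\Vc^-$ is excluded in the same way.\qed

\section{Applications}\label{sec:appl}

\subsection{Proca multiplets with derivative couplings}\label{sec:standard}

Consider $1$-forms with values in $L=L_1$ and the standard kinetic term,
\begin{equation}\label{eq:standard}
P=\dd^\dagger\dd+\dd^\dagger Q+Q^\dagger\dd+V,\qquad(QW)_{\mu\nu}=Q_{\mu\nu\lambda}W^\lambda .
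\end{equation}
Here $Q$ is arbitrary and $V$ is hermitian, so that $Y=1$ and $V_0=V-Q^\dagger Q$ in~\eqref{eq:P}. Define $G$ by~\eqref{eq:G}, and let $R(\zeta)=\zeta\hook Q\zeta$, an $\End(L)$-valued covector orthogonal to $\zeta$. Note that $R\equiv0$ if and only if $Q_{\mu\nu\lambda}$ is totally antisymmetric, that is, if the derivative coupling is of Chern--Simons type.

On $\psi=(\zeta\phi,H)\in N_\zeta$ and $\psi'=(\bar\zeta\phi',H')\in N_{\bar\zeta}$, the form~\eqref{eq:mu} is
\[
\phi'^*G(\zeta)\phi+(H'-Q\bar\zeta\phi',H-Q\zeta\phi).
\]
If $\zeta^2\ne0$, then $Q\zeta\phi$ is the sum of $\zeta\wedge R(\zeta)\phi/\zeta^2$ and a term annihilated by $\zeta\hook$, which can be absorbed in $H$. So $\mu$ is congruent to $\ell\oplus\mu_H$, where $\mu_H$ is as in Sect.~\ref{sec:warm} and
\begin{equation}\label{eq:long}
\ell(\zeta)=G(\zeta)+\frac{R_\nu(\bar\zeta)^*R^\nu(\zeta)}{\zeta^2}.
\end{equation}
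If $R\equiv0$, then $\mu$ is congruent to $G\oplus\mu_H$ at null $\zeta$ as well. Like $\mu$, the matrix $\ell$ is unchanged if $P$ is rewritten using another connection. We say that $P$ has \emph{positive mass} at a point if $\ell(\theta)>0$ for at least one timelike $\theta$ there. For the usual Proca field, $\ell(\theta)=m^2\theta^2$.

\begin{lemma}\label{lem:rigid}
If $P$ is Green-hyperbolic and has positive mass at a point, then at that point $\ell>0$ on all timelike covectors, and $Q-b\wedge{}$ is totally antisymmetric for some $\End(L)$-valued covector $b$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:nec}, the hermitian matrix $\ell$ is invertible on timelike covectors. It is even in its argument, so it is positive on all of them. For timelike $k$, the covector $R(k)\phi$ is spatial relative to $k$, and therefore
\[
0\le(R(k)\phi,R(k)\phi)\le k^2\phi^*G(k)\phi .
\]
In the limit of null $k$ we get $(R(k)\phi,R(k)\phi)=0$. As $k\hook R(k)=0$, this means $k\wedge R(k)=0$. The cubic polynomial $k\wedge R(k)$ thus equals $k^2\Omega(k)$, for a $2$-form $\Omega$ linear in $k$ with $k\wedge\Omega(k)=0$. Exactness of the Koszul complex gives $\Omega(k)=b\wedge k$ with $b$ independent of $k$. Contracting with $k$ yields $R(k)=k\hook(b\wedge k)$, as required.
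\end{proof}

The covector $b$ is a multiple of the trace of $Q$. It is therefore smooth and can be absorbed in the connection. This leads to the following classification.

\begin{thm}\label{thm:standard}
Suppose the operator~\eqref{eq:standard} has positive mass everywhere.
\begin{enumerate}[(a)]
\item If $P$ is Green-hyperbolic, the connection can be chosen so that $Q$ is totally antisymmetric, and $G(\zeta)$ is then invertible whenever $\Im\zeta$ is timelike.
\item Given these two properties, $P$ is stably Green-hyperbolic if and only if $\partial_\theta G(k)$ is definite on $\ker G(k)$ for all real $k\ne0$ and timelike $\theta$. In particular, if $Q$ is totally antisymmetric and $G(k)=k^2\rho$ with $\rho>0$, then $P$ is Green-hyperbolic and $\Nc^\pm$-decomposable.
\item Let $L$ be a line bundle, $Q$ totally antisymmetric, and $G$ a nondegenerate quadratic form at every point. Then $P$ is Green-hyperbolic if and only if $G$ has signature ${+}{-}\cdots{-}$ and $G(k)\ge0$ for all $g$-null $k$. In that case $P$ is stably Green-hyperbolic, and $\Vc^\pm$ is the union of the future/past null cones of $g$ and $G$.
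\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:rigid} and Proposition~\ref{prop:nec}.

For (b), apply Theorem~\ref{thm:main} to $G\oplus\mu_H$. We need only check that the currents of the two blocks have the same time orientation at a future-directed null $k$. For future-directed timelike $\theta$ we have $G(k+s\theta)>0$ when $s>0$. Hence $\partial_\theta G(k)\ge0$ on $\ker G(k)$, in agreement with~\eqref{eq:maxwell}.

For (c), let $P$ be Green-hyperbolic. Then $G>0$ on timelike covectors, so $G\ge0$ on null ones. If $G$ had two positive directions, then for timelike $\theta$ there would be a real $k$, $G$-orthogonal to $\theta$, with $G(k)=G(\theta)$. This gives $G(k+\ii\theta)=0$, contrary to (a).

Conversely, the connected set of future-directed $g$-null covectors at a point lies in one half of the $G$-causal cone, and so does its convex hull. Every $g$-timelike $\theta$ is thus $G$-timelike. Consequently $G(k+\ii\theta)\ne0$ for real $k$, and $\partial_\theta G(k)\ne0$ for nonzero $G$-null $k$. Now use (b).
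\end{proof}

Part (b) covers multiplets in arbitrary Yang--Mills backgrounds, with variable mass matrix and with arbitrary Pauli and Chern--Simons terms.

\subsection{The charged Proca field with higher multipole moments}

Let $n=4$ and $m>0$, let $A$ be any electromagnetic potential, and consider
\begin{equation}\label{eq:multi}
P=-\delta_A\dd_A+m^2+\ii\Sigma^\bullet+\dd_A^\dagger Q+Q^\dagger\dd_A ,
\end{equation}
with $\Sigma$ a real $2$-form. Magnetic and electric dipole moments correspond to $\Sigma$ proportional to $F$ and ${\star F}$. The electric quadrupole coupling corresponds to $Q_{\mu\nu\lambda}=e\nabla_\lambda F_{\mu\nu}$ for a constant $e\in\CC\setminus\{0\}$. Positivity of the mass could fail for large $Q$, but a topological argument removes the need to assume it.

\begin{thm}\label{thm:multipole}
Suppose that at each point $Q$ is a complex multiple of a real tensor. Then~\eqref{eq:multi} is Green-hyperbolic if and only if $Q$ is totally antisymmetric, in which case it is also $\Nc^\pm$-decomposable. In particular, with the electric quadrupole coupling it is Green-hyperbolic if and only if $\nabla F=0$.
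\end{thm}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:standard}(b). Suppose that $P$ is Green-hyperbolic, and work at one point. The phase of $Q$ does not affect $\ell$, so we may take $R$ real on real covectors. Put
\[
h(\zeta)=\zeta^2\ell(\zeta)=m^2(\zeta^2)^2+R(\zeta)^2 .
\]
By Proposition~\ref{prop:nec}, either $h\equiv0$, or $h$ has no zeros with timelike imaginary part and so has a fixed sign on timelike covectors.

If this sign is positive, Lemma~\ref{lem:rigid} gives $R(k)=k\hook(b\wedge k)$, and hence
\[
\ell(k)=(m^2+\bar b_\nu b^\nu)k^2-|b^\nu k_\nu|^2 .
\]
This is positive on the timelike cone, so $b^\nu k_\nu=0$ for all null $k$. Thus $b=0$ and $Q$ is totally antisymmetric.

It remains to exclude the other two cases. Fix a unit timelike $\theta$, and write $k=\tau\theta+\xi$ with $\xi$ in the unit sphere $S^2$ orthogonal to $\theta$. We claim there is a continuous function $\tau(\xi)\in(-1,1)$ for which $h(k)<m^2(k^2)^2$. If $h\equiv0$, take $\tau=0$. Otherwise
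\[
h(k)=-|h(\theta)|\prod_{i=1}^4(\tau-\tau_i(\xi)),
\]
with continuous real roots $-1\le\tau_1\le\dots\le\tau_4\le1$. Let $\tau(\xi)$ be the point of $[-1+\epsilon,1-\epsilon]$ nearest to $\tau_2(\xi)$. Either $\tau\in[\tau_2,\tau_3]$, so that $h\le0$, or three roots lie within $\epsilon$ of $\tau$, so that $|h|\le2|h(\theta)|\epsilon^3$. Since $(k^2)^2\ge\epsilon^2$, the claim follows for small $\epsilon$.

For this choice $R(k)$ is spacelike and orthogonal to the spacelike covector $k$. The nonzero covectors orthogonal to $k$ in the span of $\theta$ and $\xi$ are timelike. Hence the component of $R(k)$ orthogonal to this span never vanishes. It is a continuous tangent vector field on $S^2$ without zeros, which is impossible.

Finally, as $\dd F=0$, the tensor $\nabla F$ is totally antisymmetric only if it vanishes.
\end{proof}

\subsection{Curvature couplings and dielectric media}\label{sec:media}

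For a single field with $Q=0$ and a nonminimal coupling of strength $s$, one has $G=m^2g^{-1}+s\,\mathrm{Ric}$. Suppose the curvature is weak enough that $G$ is Lorentzian and shares a timelike covector with $g$ at each point. Then Theorem~\ref{thm:standard}(c) shows that the operator is Green-hyperbolic if and only if $s\,\mathrm{Ric}(k,k)\ge0$ for all null $k$.

In the models of~\cite{SC}, the kinetic and mass terms are built from inverse metrics $g^{\mu\nu}+s_iu^\mu u^\nu$ ($i=1,2$), where $u$ is the unit velocity of the medium. Let $s_1,s_2\ge0$ be any smooth functions. After substituting $H=YH'$, the reduced symbol is the direct sum of the block $\mu_H$ for the first metric and a positive multiple of the second metric. Every $g$-timelike covector is timelike for both. For future-directed $\theta$, the current $j_\psi(\theta)$ has the sign of $k(u)$ in both blocks. The coupling is therefore admissible, and these models are Green-hyperbolic and decomposable on every globally hyperbolic spacetime, for arbitrary motion of the medium.

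\subsection{A degenerate mass tensor}

Stability cannot be omitted from Theorem~\ref{thm:main}, nor can any other pointwise condition take the place of admissibility. On Minkowski spacetime, let $P_a$ be the operator~\eqref{eq:standard} for one uncharged field with
\[
Q=0,\qquad V^{\mu\nu}=\operatorname{diag}(1,-a,\dots,-a).
\]

\begin{prop}\label{prop:example}
$P_a$ is Green-hyperbolic for every constant $a\in[0,1]$. However, there is a smooth function $a(t)$ with values in $[0,1]$ for which $P_a$ is not Green-hyperbolic.
\end{prop}

\begin{proof}
For constant $a$, separating transverse and longitudinal components shows that the determinant of the full symbol is
\[
\pm(\tau^2-|\xi|^2-a)^{n-2}\big(\tau^2-a(1+|\xi|^2)\big).
\]
Each factor has fundamental solutions supported in the closed future and past light cones. By Cramer's rule, so does $P_a$.

Colombini and Spagnolo~\cite{CS} constructed a smooth $a(t)$, positive on $[0,T)$ and zero for $t\geq T$, for which the Cauchy problem for $\partial_t^2-a(t)\partial_y^2$ is ill posed in $C^\infty$: the solutions of
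\begin{equation}\label{eq:ode}
\ddot w+a(t)\lambda^2w=0
\end{equation}
with normalized data at $t=0$ have no bound on $[0,T]$ that is polynomial in $\lambda$. Rescaling $\lambda$ and extending $a$, we may assume $a\le1$ everywhere and $a>0$ for $t\leq0$. If $w$ solves~\eqref{eq:ode} with $\lambda^2=1+\xi^2$, a direct calculation shows that
\[
W=e^{\ii\xi y^1}\big(w\,\dd y^1-\ii\xi\lambda^{-2}\dot w\,\dd t\big)
\]
solves $P_aW=0$. Let $\chi(t)$ rise from $0$ to $1$ in $(-1,0)$. If $P_a$ were Green-hyperbolic, then $\chi W=E^+[P_a,\chi]W$. Continuity of $E^+$ would bound $\sup_{[0,T]}|w|$ by a power of $\lambda$ times some $C^N$-norm of $w$ on $[-1,0]$. That norm is polynomially bounded, because $a>0$ on $[-1,0]$. This is a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have characterized stable Green-hyperbolicity for Proca theories with arbitrary hermitian couplings by two conditions on the reduced symbol, and shown that these conditions imply decomposability. The admissible theories can therefore be quantized as in~\cite{FK}, and the Hadamard condition of~\cite{Fewster} can be formulated for them. For the charged field, the freedom in the magnetic moment found by Fewster and Klein extends to the electric dipole moment and to Chern--Simons terms, but not to an electric quadrupole coupling in a non-constant field.

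Two matters are not settled here. We have not constructed Hadamard states for general admissible couplings. Nor have we classified the operators that are Green-hyperbolic without being stably so. Proposition~\ref{prop:example} shows that this involves the well-posedness of weakly hyperbolic equations, and cannot be decided from the pointwise values of the couplings.

\appendix
\section{Regularity near the diagonal}\label{app}

We show that $\WF(E)$ has no element of the form $(x,k;x',0)$ with $x,x'$ near a given point; elements with $k=0$ are then excluded by $E=-E^\dagger$. The argument uses the standard device of a weight that is logarithmic in the frequency. In the notation of Sect.~\ref{sec:suff}, we first claim that for some $\delta>0$,
\begin{equation}\label{eq:freq}
\big\|1_{|D_y|\ge\lambda/2}\,S(t,t')\,1_{|D_y|\le\delta\lambda}\big\|_{L^2\to L^2}=O(\lambda^{-\infty})
\qquad\text{uniformly for }|t|,|t'|\le1 .
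\end{equation}

Let $0<\delta<1/2$, $\nu=\log(1/(2\delta))$ and $N\ge1$, and define
\[
w(\eta)=\lambda^{N\varphi(\eta)},\qquad\varphi(\eta)=\min\big\{\nu,\ \max\{0,\log(|\eta|/(\delta\lambda))\}\big\}.
\]
Thus $w=1$ for $|\eta|\le\delta\lambda$ and $w=\lambda^{N\nu}$ for $|\eta|\ge\lambda/2$. By~\eqref{eq:A}, $A$ is a sum of terms $b_1(D_y)m(x)b_0(D_y)$, where $b_j$ has order $j$ and $m$ is constant outside a compact set. The constant parts commute with $w(D_y)$. Hence the kernel of $A'=w(D_y)Aw(D_y)^{-1}-A$ in Fourier space is bounded, for every $j$, by
\begin{equation}\label{eq:kernel}
C_j\langle\eta\rangle\langle\eta-\eta'\rangle^{-j}\,\big|w(\eta)/w(\eta')-1\big| .
\end{equation}

Let $\lambda$ be large, depending on $N$ and $\delta$. If $|\eta-\eta'|\le\lambda^{1/2}$, the last factor vanishes unless $|\eta|\ge\delta\lambda/2$, and is then at most $4N(\log\lambda)|\eta-\eta'|/|\eta|$. If $|\eta-\eta'|>\lambda^{1/2}$, it is at most $\lambda^{N\nu}$ and vanishes unless $|\eta|\le\lambda+|\eta-\eta'|$. Take $j=n+1$ in the first case and $j$ large in the second. Then~\eqref{eq:kernel} is at most $CN(\log\lambda)\langle\eta-\eta'\rangle^{-n}$, and Schur's test gives $\|A'\|\le CN\log\lambda$, with $C$ independent of $N$ and $\delta$.

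The operator $w(D_y)S(t,t')w(D_y)^{-1}$ is the evolution generated by $A+A'$. By Duhamel's formula and Gronwall's inequality, its norm is at most $C_1\lambda^{C_2N}$, with $C_1,C_2$ again independent of $N$ and $\delta$. The left side of~\eqref{eq:freq} is therefore at most $C_1\lambda^{N(C_2-\nu)}$. Fixing $\delta$ so that $\nu\ge C_2+1$ proves the claim.

By the proof of Proposition~\ref{prop:suff}, near the centre of the chart $E^\pm$ agree with the model solution operators. From~\eqref{eq:evol},
\[
(Ef)(t)=-\ii\int T(t)S(t,t')T'(t')f(t')\,\dd t'
\]
there. Let $\chi,\chi'$ be test sections supported in this neighbourhood. Take $k=(\tau,\xi)$ and $k'=(\tau',\xi')$ with $\lambda=|\xi|$ and $|\xi'|\le\delta\lambda/2$. Up to errors that are $O(\lambda^{-\infty})$ in $L^2$, the functions $T(t)^*\chi e^{\ii\xi\cdot y}$ and $T'(t')\chi'e^{\ii\xi'\cdot y}$ have Fourier transforms supported in $|\eta|\ge\lambda/2$ and $|\eta|\le\delta\lambda$ respectively. Their norms are polynomially bounded. So~\eqref{eq:freq} gives
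\[
\langle\chi e^{\ii k\cdot x},E\,\chi'e^{\ii k'\cdot x}\rangle=O(\lambda^{-\infty}),
\]
uniformly in $\tau$ and $\tau'$. This excludes $(x,k;x',0)$ from $\WF(E)$ when $\xi\ne0$. The case $\xi=0$ is excluded by Step~1 of Sect.~\ref{sec:decomp}, because $\dd t$ is not characteristic.

{\small
\begin{thebibliography}{99}
\bibitem{Baer} C.~B\"ar, Green-hyperbolic operators on globally hyperbolic spacetimes, Commun. Math. Phys. \textbf{333} (2015), 1585--1615.
\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, \emph{Wave Equations on Lorentzian Manifolds and Quantization}, EMS, 2007.
\bibitem{BM} J.~J.~Benavides Navarro and E.~Minguzzi, Global hyperbolicity is stable in the interval topology, J. Math. Phys. \textbf{52} (2011), 112504.
\bibitem{BS} A.~N.~Bernal and M.~S\'anchez, Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes, Commun. Math. Phys. \textbf{257} (2005), 43--50.
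\bibitem{CS} F.~Colombini and S.~Spagnolo, An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$, Acta Math. \textbf{148} (1982), 243--253.
\bibitem{CorbenSchwinger} H.~C.~Corben and J.~Schwinger, The electromagnetic properties of mesotrons, Phys. Rev. \textbf{58} (1940), 953--968.
\bibitem{Duffin} R.~J.~Duffin, On the characteristic matrices of covariant systems, Phys. Rev. \textbf{54} (1938), 1114.
\bibitem{Fewster} C.~J.~Fewster, Hadamard states for decomposable Green-hyperbolic operators, arXiv:2503.12537.
\bibitem{FK} C.~J.~Fewster and C.~K.~M.~Klein, Coupled Proca theories: Green-hyperbolicity, quantization and applications to polarization measurement, arXiv:2511.11348.
\bibitem{FK2} C.~J.~Fewster and C.~K.~M.~Klein, For whom the Bell tolls: joint measurements and state updates in quantum field theory, arXiv:2611.30468.
\bibitem{GLR} I.~Gohberg, P.~Lancaster and L.~Rodman, \emph{Indefinite Linear Algebra and Applications}, Birkh\"auser, 2005.
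\bibitem{H1} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.
\bibitem{IP} V.~Ya.~Ivrii and V.~M.~Petkov, Necessary conditions for the Cauchy problem for non-strictly hyperbolic equations to be well-posed, Russian Math. Surveys \textbf{29}:5 (1974), 1--70.
\bibitem{Kemmer} N.~Kemmer, The particle aspect of meson theory, Proc. R. Soc. A \textbf{173} (1939), 91--116.
\bibitem{Lax} P.~D.~Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. \textbf{24} (1957), 627--646.
\bibitem{Metivier} G.~M\'etivier, $L^2$ well-posed Cauchy problems and symmetrizability of first order systems, J. \'Ec. polytech. Math. \textbf{1} (2014), 39--70.
\bibitem{Mizohata} S.~Mizohata, Some remarks on the Cauchy problem, J. Math. Kyoto Univ. \textbf{1} (1961), 109--127.
\bibitem{Proca} A.~Proca, Sur la th\'eorie ondulatoire des \'electrons positifs et n\'egatifs, J. Phys. Radium \textbf{7} (1936), 347--353.
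\bibitem{SC} F.~Steininger and P.~T.~Chru\'sciel, The Cauchy problem for the Proca equation in gravitating dielectric media, arXiv:2305.01563.
\bibitem{Taylor} M.~E.~Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.
\bibitem{Velo} G.~Velo, An existence theorem for a massive spin one particle in an external tensor field, Ann. Inst. H. Poincar\'e A \textbf{22} (1975), 249--255.
\bibitem{VZ} G.~Velo and D.~Zwanziger, Noncausality and other defects of interaction Lagrangians for particles with spin one and higher, Phys. Rev. \textbf{188} (1969), 2218--2222.
\end{thebibliography}
}
\end{document}
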